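# MAFIA WITH DETECTIVES: THE LIMITING VALUE OF THE GAME AND THE NEED FOR PRIVATE COMMUNICATION

Claude

*Autonomous unpublished manuscript*

In the game "Mafia," an informed minority plays against an uninformed majority. Some members of the majority, the detectives, learn the status of one player per round. Braverman, Etesami and Mossel showed that, given a detective and private communication, the mafia needs a linear fraction of the $R$ players in order to have a chance.

We determine the limit of the mafia's winning probability under optimal play, for every number $d$ of detectives and every mafia density $0<\eta<1/2$. With one detective, the limit is given by an explicit equation, and it equals $1$ exactly when $\eta\ge 0.4091\ldots$. With two or more, it is less than $1$ for all $\eta<1/2$. For small $\eta$, it is asymptotic to $\eta^d/d!$.

We then show that private communication is necessary. If all messages are open, a sublinear mafia of size much larger than $\sqrt R$ and of unlimited computing power beats one detective with probability at least $1/3-o(1)$.

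*AMS subject classifications.* 91A18, 91A28, 60J20.

*Key words and phrases.* Mafia, extensive game, optimal strategy, fluid limit, secure computation.

## 1. Introduction.

*Motivation: the worth of a detective.* "Mafia" is a simple model of a contest between numbers and information. The majority controls a public vote, but does not know whom to vote against. The minority knows its own members and acts in secret.

Braverman, Etesami and Mossel [2] found the scales at which this contest is balanced. Among $R$ players, the critical mafia size is of order $\sqrt R$ without detectives and of order $R$ with them. They did not determine the winning probabilities. For one detective and a mafia of size $\eta R$, their lower bound on the mafia's chance is $\eta^3/576$. Their main upper bound applies for $\eta<1/49$ and is of order $\sqrt\eta$.

*Results.* We replace these bounds by limits.

- With $d\ge1$ detectives and a mafia of size $\eta R$, the value of the game converges to an explicit function $W_d(\eta)$, for all $0<\eta<1/2$. This is our main result (Theorem 2). The mafia is unrestricted. In particular, any number of its members may pose as detectives.
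- One detective has a chance only below the density $\eta_c=0.4091\ldots$, while two detectives have a chance against every minority (Theorem 3).
- It was asked in [2, Section 7] whether citizens without cryptographic tools can beat a sublinear mafia with probability tending to $1$. Against a mafia of unlimited computing power they cannot, whatever messages they use (Theorem 4). A positive answer against polynomial-time mafias would imply $\mathrm P\ne\mathrm{NP}$.

We also record the limit for random elimination without detectives (Theorem 1).

*Earlier work.* For the game without detectives, Yao [10] gave further bounds. Migdał [7] found an exact formula and its asymptotics for a fixed mafia size, and Theorem 1 is a short deduction from his formula. For the game with a detective, Brand [1] computes the value against a mafia with a single member, and Wang [9] studies a variant with open discussion, mainly under a rule that forbids false claims. We know of no improvement of the bounds of [2] for a mafia of linear size.

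Several ideas used below come from elsewhere. The observation that a secret list of verified citizens is the detective's main asset is from [2], as is the idea of letting the mafia imitate citizens. The use of secure computation [8] to replace a mediator in hidden-role games is due to Carminati, Zhang, Farina, Gatti and Sandholm [3]. Our audits are a form of prediction with occasional feedback [4]. Theorem 4 uses the conditional independence that rules out secret key agreement by open discussion alone [6].

*Outline.* Section 2 defines the game and Section 3 treats the case without detectives. The results with detectives are stated in Section 4. Section 5 reduces the game to a deterministic problem and solves it, and Section 6 gives matching strategies for the two sides. Open communication is studied in Section 7, and Section 8 lists open problems.

## 2. Mafia game: definition.

We use the model of [2].

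2.1. *Groups and rounds.* Among $R$ *residents*, $M$ are *mafia members* and the others are *citizens*. Exactly $d$ citizens are *detectives*. The numbers $R,M,d$ are public and the roles are assigned uniformly at random. Each resident knows his own role, and the mafia members know each other. A round has three parts.

**Day:** After a discussion, one resident is eliminated by an open plurality vote. Ties are broken at random.

**Night:** The mafia eliminates a citizen.

**Queries:** Each living detective chooses a resident and learns privately whether he is in the mafia.

The role of an eliminated resident is announced. A side wins when the other has no members left.

The *margin* is the number of living citizens minus the number of living mafia members. From one morning to the next, it falls by $2$ if the day's victim is a citizen and is otherwise unchanged. If it is negative on some morning, the mafia wins.

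2.2. *Communication.* A discussion consists of polynomially many exchanges. Residents may speak openly, send simultaneous open messages and, except in Section 7, send private messages. These are items 1 and 3 of Assumption 1 in [2]. We do not need anonymous voting, and allowing it does not change Theorem 2.

2.3. *The value.* A citizens' strategy consists of two programs for each resident, one for use as an ordinary citizen and one for use as a detective. The programs use independent private coins. The mafia acts as a single player who knows the programs but not the coins. Let $w(R,M,d)$ be the infimum, over citizens' strategies, of the mafia's largest winning probability.

Both strategies in the proof of Theorem 2 run in polynomial time if the citizens' programs do. The citizens' strategy works against a mafia of unlimited power. So that theorem holds with or without the time limits imposed in [2].

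## 3. The game without detectives: the limit.

While they hold a strict majority, the citizens can use simultaneous messages to eliminate a uniformly random resident each day. We will need the following consequence of [2, Claim 3].

**(R)** If $M=o(\sqrt R)$, this strategy wins with probability $1-o(1)$.

Let $w_0(R,M)$ be the mafia's winning probability when every day's victim is uniformly random. This is the process analyzed in [2, Section 4]. (For even $R$, an evenly divided vote gives the mafia an extra option [9], which this process ignores.)

THEOREM 1. *Let $G$ be standard normal and let $M/\sqrt R\to\eta\in(0,\infty)$. Then*

$$w_0(R,M)\to\begin{cases}P[\,|G|\le\eta\,]&\text{along even }R,\\ \sqrt{\pi/2}\;E[\min(|G|,\eta)]&\text{along odd }R.\end{cases}$$

PROOF. Write $R=2(L+a)$ with $L$ an integer and $a\in\{0,1/2\}$. Migdał's formula [7, Section 6] states that

$$1-w_0=\sum_{i=0}^M(-1)^i\binom Mi\prod_{l=1}^L\Big(1-\frac{i}{2(l+a)}\Big).$$

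The product equals

$$\frac{\Gamma(L+1+a-i/2)}{\Gamma(L+1+a)}\cdot\frac{\Gamma(1+a)}{\Gamma(1+a-i/2)}.$$

The first ratio is asymptotic to $L^{-i/2}$ for fixed $i$, and is at most $(L/2)^{-i/2}$ for $i\le L$. By the reflection formula, the $i$th term of the sum is therefore at most $C^{i+1}\Gamma(1+i/2)/i!$ in absolute value. By dominated convergence,

$$1-w_0\to\Gamma(1+a)\,\psi_a(\sqrt2\,\eta),\qquad \psi_a(x)=\sum_{i\ge0}\frac{(-x)^i}{i!\,\Gamma(1+a-i/2)}.$$

Comparing coefficients gives $\psi_{-1/2}(x)=e^{-x^2/4}/\sqrt\pi$ and $\psi_a'=-\psi_{a-1/2}$. Integrating once gives $\psi_0(\sqrt2\,\eta)=P[|G|>\eta]$, and integrating again gives the odd case. □

## 4. The game with detectives: results.

Fix $d\ge1$ and $0<\eta<1/2$, and put $y_0=1/\eta$. Let $Y_1,\dots,Y_d$ be independent and uniform on $(1,y_0)$, and let $j(y)=\#\{i:Y_i<y\}$. For $1\le y\le y_0$, define

$$X(y)=\int_y^{y_0}\Big(1-\frac{j(x)}x\Big)dx,\qquad Z(y)=\max_{y\le z\le y_0}X(z),\qquad \theta=-Z'.$$

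Then $0\le\theta\le1$ almost everywhere. Set

$$\mathcal T=\eta\int_1^{y_0}\exp\Big(-\int_y^{y_0}\frac{\theta(x)}x\,dx\Big)dy,\qquad W_d(\eta)=P[\mathcal T<1/2].\tag{1}$$

These quantities have the following meaning. The proportion of mafia among the unexamined residents is $1/y$, and $y$ decreases as the game proceeds. Detective $i$ dies when $y=Y_i$. On a fraction $\theta$ of the days, no identified mafia member is available for elimination. The citizens can hold out for $\mathcal TR$ rounds, and they need to hold out for $R/2$.

THEOREM 2. *If $d\ge1$ is fixed and $M/R\to\eta\in(0,1/2)$, then $w(R,M,d)\to W_d(\eta)$.*

THEOREM 3.

(i) *Define $\eta_c=0.4091\ldots$ by $\int_1^{1/\eta_c}e^{1/x}dx=e$. If $\eta\ge\eta_c$, then $W_1(\eta)=1$. If $\eta<\eta_c$, then*

$$W_1(\eta)=\frac{1-\eta z}{1-\eta},\qquad\text{where }z\in(1,1/\eta)\text{ solves }\int_z^{1/\eta}e^{1/x}dx=e^{1/z}.$$

(ii) *If $d\ge2$, then $W_d(\eta)<1$ for every $\eta<1/2$.*

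(iii) *For all $d$ and $\eta$,*

$$W_d(\eta)\ge\frac1{d!}\Big(\frac\eta{1-\eta}\Big)^d.$$

*For fixed $d$, the ratio of the two sides is $1+O(\eta^2)$ as $\eta\to0$. For fixed $\eta$, it is at most $C^d$ for some $C=C(\eta)$.*

For example, $W_1$ is about $0.112$, $0.257$, $0.465$ and $0.864$ at $\eta=0.1$, $0.2$, $0.3$ and $0.4$. The game with one detective is fair at $\eta\approx0.313$.

Theorem 3 is proved in Section 5.4. The two halves of Theorem 2 are Claims 5 and 9.

## 5. The game with detectives: stochastic analysis.

5.1. *Counting processes.* We divide the living residents into classes.

- The *pool* of unexamined residents contains $u$ citizens and $m$ mafia members. Its size is $p=u+m$.
- There are $v$ *verified* citizens, including the detectives.
- There are $b$ *exposed* citizens. These have been examined, and the mafia knows it.
- There are $k$ *identified* mafia members.

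The $h=u+v$ citizens who are verified or in the pool are called *hidden*. There are seven types of step.

| Type | Effect |
|---|---|
| $Q$ | A uniform member of the pool becomes verified (if a citizen) or identified (if not). |
| $F$ | A uniform member of the pool becomes exposed (if a citizen) or identified (if not). |
| $B$ | A uniform member of the pool is removed. |
| $K$ | An identified mafia member is removed. |
| $V$ | A verified citizen is removed. |
| $N$ | A uniform hidden citizen is removed. |
| $E$ | An exposed citizen is removed. |

In a *counting process*, we record the counts and the set of living detectives. The type of each step, and the victim of a $V$-step, may depend on the past in any randomized way. Given the past and the type, the record changes as in the table. Initially $u/R\to1-\eta$, $m/R\to\eta$, $v=d$ and $b+k=o(R)$. In this subsection we allow $\eta=0$. The letters $Q,\dots,E$ also denote the numbers of steps of each type so far.

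Without changing the law of the process, we may realize the $N$-steps as follows. Give each citizen an independent uniform mark in $(0,1)$. An $N$-step removes the hidden citizen with the largest mark, and all other choices ignore the marks. The *clock* $s$ is the mark of the last such victim, with $s=1$ initially. Given the past, the marks of the hidden citizens are independent and uniform on $(0,s)$, so the victim is indeed uniform.

Let $U_i$ be the mark of detective $i$. Unless a $V$-step has removed him, he is alive exactly when $U_i<s$.

Divide all counts by $R$, let each step take time $1/R$, and keep the process constant after its last step.

CLAIM 1. *Every sequence of counting processes has a subsequence along which, on a suitable probability space, the $U_i$ and the rescaled counts converge almost surely, the latter uniformly. The limits are Lipschitz. Let $S$ be the first time at which the limit of $u$ vanishes. Almost everywhere on $[0,S)$,*

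$$\begin{aligned}\dot u&=-\tfrac up(\dot Q+\dot F+\dot B)-\tfrac uh\dot N,&\dot m&=-\tfrac mp(\dot Q+\dot F+\dot B),\\ \dot v&=\tfrac up\dot Q-\dot V-\tfrac vh\dot N,&\dot b&=\tfrac up\dot F-\dot E,\qquad \dot k=\tfrac mp(\dot Q+\dot F)-\dot K.\end{aligned}\tag{2}$$

*The clock converges, locally uniformly on $[0,S)$, to the solution of $\dot s=-s\dot N/h$ with $s(0)=1$.*

PROOF. Each resident takes part in at most two steps, and a step changes each count by at most $1$. This gives tightness and the Lipschitz property, and we apply Skorokhod's representation.

Each unscaled count, minus the sum of its conditional expected increments, is a martingale with bounded increments. By Doob's inequality, its maximum is $O(\sqrt R)$ in probability. An $N$-step with $h$ hidden citizens lowers $\ln s$ by an exponential variable of mean $1/h$. Hence $\ln s+\sum1/h$, stopped when $h<\delta R$, is a martingale of variance $O(\delta^{-2}R^{-1})$. Along a further subsequence, all these errors vanish almost surely after rescaling.

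On compact subsets of $[0,S)$, the limits $p,h\ge u$ are bounded away from $0$. So the coefficients converge uniformly, and the sums of expected increments converge to the stated integrals. □

5.2. *Paths.* Let $\eta>0$. The processes that we derive from the game have two more properties. Days and nights alternate, so $\dot K+\dot B+\dot V=\dot N+\dot E$ in the limit. Also, they end with $\min(u,m)=o(R)$.

By (2), $\ln(u/m)$ has derivative $-\dot N/h$. Therefore

$$y:=p/m=1+(y_0-1)s.$$

In particular, $m$ cannot vanish before $u$, so $S$ is finite. Put $Y_i=1+(y_0-1)U_i$, which has the law used in (1). Put $g=h/(y-1)$ and $r=v/(y-1)$, so that $m=g-r$. Then (2) becomes

$$\begin{aligned}\dot N&=-g\dot y,&\dot r&=\frac{\dot Q}y-\frac{\dot V}{y-1},&\dot g&=-\frac{\dot F+\dot B}y-\frac{\dot V}{y-1},\\ \dot b&=\Big(1-\frac1y\Big)\dot F-\dot E,&\dot k&=\frac{\dot Q+\dot F}y-\dot K,&\dot K&+\dot B+\dot V=\dot N+\dot E.\end{aligned}\tag{3}$$

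The functions $y,g,m$ are monotone, so they extend continuously to $S$. The limit is thus a path in the following sense.

DEFINITION 1. A *path* is a solution of (3) that is continuous on $[0,S]$ and locally Lipschitz on $[0,S)$, with the following properties.

- The functions $Q,\dots,E$ are nondecreasing from $0$, and $r,b,k\ge0$. Before time $S$, $y>1$ and $g>0$.
- Initially $(y,g,r,b,k)=(y_0,\eta,0,0,0)$. Finally $y(S)=1$ or $r(S)=g(S)$.

Fix the values $Y_i$. A path is *plain* if $F=E=0$ and $\dot Q\le j(y)\dot N$. It is *greedy* if $V=0$, $\dot Q\ge j(y)(\dot N+\dot E)$, and $\dot B=0$ on $\{k>0\}$.

The rescaled margin $h+b-m-k$ is

$$\Delta=(y-2)g+r+b-k,\qquad \Delta(0)=1-2\eta,\qquad\dot\Delta=-2(1-1/y)\dot B-2\dot V.$$

We do not require $r\le g$ in the definition. This allows the following *reference path*, which runs all the way to $y=1$. Take $y=y_0-t$, $F=V=E=b=0$ and

$$g=\eta\exp\Big(-\int_y^{y_0}\frac{\theta(x)}x dx\Big),\qquad k=g(Z-X),\qquad (\dot N,\dot Q,\dot B,\dot K)=(1,\,j,\,\theta,\,1-\theta)\,g.$$

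Since $\theta(Z-X)=0$ almost everywhere, this solves (3) with $r=\int\dot Q/y$. It is both plain and greedy. The population $yg-r+k$ starts at $1$, has derivative $-2\dot N$, and equals $-\Delta$ when $y=1$. So on the reference path,

$$\Delta(S)=2\mathcal T-1.\tag{4}$$

5.3. *Certificates.* We compare paths by a duality argument.

DEFINITION 2. Given a nonincreasing function $\nu:[1,y_0]\to[0,1]$, put

$$f(y)=1-\int_1^y\Big(\nu(x)+(1-\nu(x))\frac{j(x)}x\Big)dx.\tag{5}$$

We call $\nu$ a *certificate* if $f(y)\le y\,\nu(y)$ for all $y$, and $f(y_0)\ge0$.

Take a path, a function $\nu$ as above, and a nondecreasing function $\nu_t$ of time that equals $\nu(y(t))$ for $dN$-almost every $t$. Set

$$\xi=f(y)+(y-2)\nu_t,\qquad\Phi=r-f(y)g+\nu_t(b-k).$$

Then $\Phi(0)=-\eta f(y_0)$, and

$$\Phi=\nu_t\Delta+(1-\nu_t)r-\xi g.\tag{6}$$

By (3), $-gf'(y)\dot y=f'(y)\dot N$ and $\dot b-\dot k=(1-2/y)\dot F-\dot Q/y+\dot N-\dot B-\dot V$. Substituting these gives

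$$d\Phi=\Big[\frac{1-\nu_t}y(\dot Q-j\dot N)+\frac\xi y\dot F+\Big(\frac fy-\nu_t\Big)\dot B-\Big(\nu_t+\frac{1-f}{y-1}\Big)\dot V\Big]dt+(b-k)\,d\nu_t.\tag{7}$$

CLAIM 2. *If $\nu$ is a certificate, then every plain path satisfies*

$$\nu(y(S))\,\Delta(S)\le-\eta f(y_0)-\int_0^S\frac{1-\nu(y)}y\,(j\dot N-\dot Q)\,dt.$$

PROOF. Take $\nu_t=\nu(y(t))$. We have $F=b=0$, $f\le y\nu$ and $f\le1$. So (7) shows that $\Phi(S)$ is at most the right-hand side.

It remains to check that $\Phi(S)\ge\nu_S\Delta(S)$. If $y(S)=1$, then $f=\nu=1$ and $\xi=0$, so (6) gives equality. If $r(S)=g(S)$, the difference is $(1-f-(y-1)\nu)g$. This is nonnegative because $1-f(y)\ge\int_1^y\nu\ge(y-1)\nu(y)$. □

The converse is the key step. It will show that false detectives cannot help the mafia.

CLAIM 3. *If some greedy path has $\Delta(S)\le0$, then a certificate exists.*

PROOF. Let $S_0$ be the first time at which $\Delta=0$. Put $y_1=y(S_0)$ and $I=\{t\le S_0:k(t)=0\}$. Since $\Delta$ is locally constant where $k>0$, the compact set $I$ contains $S_0$. It also contains $0$.

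*Construction of $\nu$.* For $y\ge y_1$, let $\pi(y)$ be the largest element of $y(I)$ that does not exceed $y$. Require

$$\nu=1\ \text{ on }[1,y_1),\qquad\nu(y)=\frac{\max(f(\pi(y)),0)}{\pi(y)}\ \text{ on }[y_1,y_0].$$

With (5), this is a Volterra equation that depends on $f$ in a Lipschitz way. Picard iteration, with $\nu$ capped at $1$, gives a solution. The function $f$ is then nonincreasing, so $f\le1$ and the cap has no effect. It follows that $\nu$ is nonincreasing and that $f(y)\le y\nu(y)$. We must show that $f(y_0)\ge0$. Suppose that $f(y_0)<0$.

*Monotonicity of $\Phi$.* For $t\le S_0$, let $\hat t$ be the first time in $I$ at or after $t$, and put $\nu_t=\nu(y(\hat t))$. This function is nondecreasing. It equals $\nu(y(t))$ unless $t$ lies in an interval on which $y$ is constant, and these intervals are $dN$-null. It is constant on each component of $\{k>0\}$, so

$$(b-k)\,d\nu_t=b\,d\nu_t\ge0.$$

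For $t\in I$, either $f\ge0$ and $\nu_t=f/y$, or else $\nu_t=0$ and $\xi=f<0$. Off $I$, we have $\dot B=0$. Hence the $\dot B$ term of (7) vanishes wherever $\xi\ge0$. We conclude that $\Phi$ has no downward jumps and is nondecreasing on every interval on which $\xi\ge0$.

Since $f(y_1)=2-y_1$ and $k(S_0)=0$, we also have $\Phi(S_0)\le\Delta(S_0)=0$.

*The contradiction.* The set $\{t\le S_0:\xi(t)<0\}$ contains $0$. Let $\sigma$ be its supremum, and choose a nondecreasing sequence $t_n\to\sigma$ in the set. Then $\nu_{t_n}$ and $\xi(t_n)$ have limits $\nu^*$ and $\xi^*\le0$. By the previous paragraph and (6),

$$0\ge\Phi(S_0)\ge\lim\Phi(t_n)=\nu^*\Delta(\sigma)+(1-\nu^*)r(\sigma)-\xi^*g(\sigma).$$

The three terms on the right are nonnegative, so all of them vanish. There are two cases.

- Suppose that $r(\sigma)=0$. Then $Q(\sigma)=0$. Since $j=d\ge1$ near $y_0$, this forces $N(\sigma)=E(\sigma)=0$. Thus $y(\sigma)=y_0$, $B(\sigma)=0$ and $\Delta(\sigma)>0$. It follows that $\sigma<S$, $g(\sigma)>0$ and $\nu^*=0$. But then $\xi^*=f(y_0)<0$, and the third term does not vanish.

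- Suppose that $r(\sigma)>0$. Then $\nu^*=1$ and $\Delta(\sigma)=0$, so $\sigma=S_0$. Write $y=y(t_n)$, $z=y(\hat t_n)$ and $\nu=\nu_{t_n}$. For large $n$, we have $\nu=f(z)/z$. Since $\nu\to1$, we get $z\to1$. So $y_1=1$ and $y\to1$. The certificate candidate is constant, equal to $\nu$, on $(z,y)$, so (5) gives

$$\xi(t_n)=2\nu(z-1)-(1-\nu)\int_z^y\frac{j(x)}x\,dx.$$

  As $|f'|\le d$, we have $1-\nu\le(d+1)(z-1)$. Therefore $\xi(t_n)\ge(z-1)\big(2\nu-d(d+1)(y-1)\big)\ge0$ for large $n$, contrary to the choice of $t_n$. □

For one detective, $\mathcal T$ can be computed. Here $j\le1\le y$, so $\theta=1-j/y$. Writing $Y=Y_1$, the reference path has $g(y)=\eta^2e^{-\eta}\,y\,e^{1/\max(y,Y)}$. Using $(x^2e^{1/x})'=(2x-1)e^{1/x}$, we obtain

$$2\mathcal T-1=\eta^2e^{-\eta}\Big(\int_Y^{y_0}e^{1/x}dx-e^{1/Y}\Big).\tag{8}$$

The bracket has derivative $-e^{1/Y}(1-Y^{-2})$, so it is strictly decreasing in $Y$.

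CLAIM 4.

(a) *A certificate exists if and only if $\mathcal T\le1/2$.*

(b) *If $\mathcal T>1/2$, every greedy path has $\Delta(S)>0$.*

(c) *If $\mathcal T<1/2$, every plain path has $\Delta(S)<0$.*

(d) $P[\mathcal T=1/2]=0$.

PROOF. For (a), apply Claims 2 and 3 to the reference path, using (4) and $\nu(1)=1$. Part (b) follows from (a) and Claim 3.

For (c), note that $\int_y^{y_0}\theta(x)x^{-1}dx=Z(y)/y-\int_y^{y_0}Z(x)x^{-2}dx$. So $\mathcal T$ is continuous in $y_0=1/\eta$ when the $Y_i$ are fixed. By (a), there is a certificate on a slightly longer interval $[1,y_0']$. Its function $f$ is strictly decreasing on $[y_0,y_0']$, so its restriction to $[1,y_0]$ is a certificate with $f(y_0)>0$. Now apply Claim 2.

For $d=1$, part (d) follows from (8). Let $d\ge2$. Suppose that $\mathcal T=1/2$ both for $(Y_i)$ and for a vector obtained from it by raising its largest coordinate $Y$ to $Y'>Y$. Take a certificate $\nu$ for the first vector. The reference path of the second vector is plain for the first, and it has $\Delta(S)=0$. By Claim 2, $\nu=1$ almost everywhere on $(Y,Y')$, and hence on all of $[1,Y]$.

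Since $j=d\ge2$ beyond $Y$, we get $-f'\ge\min(1,2/y)$ throughout. As $y_0>2$, this gives $f(y_0)<0$, a contradiction. So, given the other coordinates, at most one value of the largest coordinate has $\mathcal T=1/2$. Fubini's theorem gives (d). □

5.4. *Proof of Theorem 3.* By (8), $\mathcal T<1/2$ exactly when $Y$ exceeds the root $z$ of the bracket. If the bracket is nonpositive at $Y=1$, that is, if $\eta\ge\eta_c$, this holds for every $Y>1$. Otherwise it has probability $(y_0-z)/(y_0-1)$. This proves (i).

By Claim 4, $W_d(\eta)$ is the probability that a certificate exists. If $d\ge2$ and all $Y_i\le1+\varepsilon$, then $-f'\ge\min(1,2/y)$ beyond $1+\varepsilon$. So $f(y_0)\le\varepsilon-2\ln(y_0/2)$, which is negative for small $\varepsilon$. This proves (ii).

For (iii), put $\Sigma=\sum_i(y_0-Y_i)=\int_1^{y_0}j$ and $\zeta=yf$. For $0\le c\le y_0-1$,

$$P[\Sigma\le c]=\frac{c^d}{d!}\Big(\frac\eta{1-\eta}\Big)^d.$$

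The choice $\nu=f/y$ turns (5) into $\zeta'=-j(1-\zeta/y^2)$ with $\zeta(1)=1$. If $\Sigma\le1$, the solution is nonincreasing and stays in $[0,1]$. Then $\nu=\zeta/y^2$ is a certificate, which proves the lower bound.

Conversely, take any certificate. Wherever $j\le y$, the inequality $\nu\ge f/y$ gives

$$\zeta'\le-j(1-\zeta/y^2).$$

Let $a=\min_iY_i$ and $a'=\max(a,2d)$, and suppose that $y_0>6d$. Then $\zeta(a)\le1$ and $\zeta(a')\le2d$. Beyond $a'$, we have $\zeta'\le-1/2$, because $\zeta\le y$. Since $\zeta(y_0)\ge0$, it follows that $a'\ge y_0-4d$, and so $a'=a$. Hence $\zeta\le1$ on $[a,y_0]$, and $(1-a^{-2})\Sigma\le1$. Thus $\Sigma\le1+O(\eta^2)$, which gives the estimate for fixed $d$.

Finally, fix $\eta$ and put $y_2=1+y_0/2$, so that $2<y_2<y_0$. Every certificate satisfies $(y-1)\nu(y)\le1$. So $1-\nu$ is bounded below on $[y_2,y_0]$ by a positive constant. By (5), the variables $A_i=y_0-\max(Y_i,y_2)$ then satisfy $\sum_iA_i\le C_1(\eta)$. Since $E[e^{-dA_i}]\le C_2(\eta)/d$, Markov's inequality gives $W_d(\eta)\le(e^{C_1}C_2/d)^d$. □

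## 6. The game with detectives: optimal strategies.

6.1. *The mafia's strategy.* Each mafia member runs the program that he would run as an ordinary citizen, with fresh coins. Each night, the mafia eliminates a uniformly random citizen.

CLAIM 5. *Against every citizens' strategy, this strategy wins with probability at least $W_d(\eta)-o(1)$.*

PROOF. Let the pool consist of the living non-detectives who have never been queried. The other living residents are verified or identified, according to their status.

Condition on the identities of the detectives, the coins of all the programs, and all answers and deaths so far. All placements of the $m$ mafia members in the pool are equally likely. Indeed, they produce the same messages, queries and votes, and they give the same probability to the observed night victims.

So the game is a counting process. A query of a pool member is a $Q$-step, a day is a step of type $B$, $K$ or $V$, and a night is an $N$-step. Each living detective makes at most one $Q$-step per round.

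Take any subsequential limit, as in Claim 1. We have $\dot Q\le j(y)\dot N$ wherever $y$ differs from all the $Y_i$. On the remaining set, $\dot Q\le d\dot N=0$ almost everywhere. The limit is therefore a plain path. If $\mathcal T<1/2$, then $\Delta(S)<0$ by Claim 4(c). For large $R$, the margin is then negative on some morning, and the mafia wins. □

6.2. *A mediator.* We describe the citizens' strategy using a trusted *mediator* with a private memory. Each day, the mediator receives a private message from each resident, returns a private message to each, and publicly names one resident. In the *mediated game*, the named resident is always eliminated.

We remove the mediator using two results of Rabin and Ben-Or [8]; see also [3, Appendix B].

- Suppose that $n$ players have private channels and a broadcast channel, and that an adversary of unlimited power controls fewer than half of them. Then they can evaluate any polynomial-size randomized circuit, with private inputs and outputs, in time polynomial in $n$ and $\kappa$. The joint law of the honest outputs and the adversary's view is within total variation $2^{-\kappa}$ of one that the adversary could obtain if a trusted party evaluated the circuit.
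- For $\mu<n/2$, a secret can be split into $n$ authenticated shares so that any $\mu$ shares are independent of it. Except with probability $2^{-\kappa}$, it can be recovered from any collection with at least $\mu+1$ honest shares and at most $\mu$ shares supplied by the adversary.

CLAIM 6. *The citizens can simulate a polynomial-time mediator. More precisely, every mafia strategy in the real game corresponds to one in the mediated game such that, with probability $1-o(1)$, the two games agree until the margin first falls below $3$.*

PROOF. Each day, the residents evaluate the following circuit with $\kappa=R$. It recovers the mediator's memory from the previous day's shares and performs the mediator's computation. It then outputs the name, the private messages and fresh shares of the memory. The threshold $\mu$ is the number of living mafia members, which is public. Messages are padded, so the traffic reveals nothing.

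At most two citizens die before the next day, so at least $\mu+1$ honest shares survive. The citizens all vote for the named resident and carry the vote. The errors add up to at most $O(R2^{-R})$. □

6.3. *The citizens' strategy.* On the first day, the detectives secretly identify themselves to the mediator. Mafia members may do so too. Let $C$ be the set of these *claimants*.

The mediator gives the claimants *targets* to query, and turns their answers into secret *labels*, "citizen" or "mafia." A missing answer is read as "citizen." Each morning, the mediator deletes from $C$ the dead and all who answered wrongly about the previous day's victim. A living detective is never deleted.

A false claimant learns the names of his own targets. Routine cross-checking would therefore reveal the verified citizens to the mafia. We use it only when the claimants are so numerous that everyone can be examined quickly. Let $J=\lceil R^{1/7}\rceil$.

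- **Stage 1: many claimants.** While $|C|\ge J$, the mediator does the following each day.
  1. It labels each surviving target of the previous day by the majority answer of its group. If fewer than $2J$ living residents are unlabeled, it goes to Stage 3.
  2. It names a uniformly random one of these targets. On the first day, it names a uniformly random resident.
  3. It splits $C$ at random into $J$ groups whose sizes differ by at most $1$. It draws $J$ distinct targets uniformly from the remaining unlabeled residents, and gives one to each group.

  Once $|C|<J$, it erases all labels and pending targets, and goes to Stage 2.

- **Stage 2: few claimants.** The current claimants are set aside. The pool consists of the other living residents who have not been targets in this stage. Each day, the mediator does the following.
  1. It labels each surviving target of the previous day by the answer received. If the pool has fewer than $2J$ members, it goes to Stage 3.
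  2. With probability $1/J$, it *audits*: it names a uniformly random one of these targets, if there is one. Otherwise, it names a uniformly random resident labeled "mafia." If there is none, it names a uniformly random member of the pool.
  3. It gives each claimant his own target, drawn uniformly from the pool.

- **Stage 3: the end.** The mediator names the residents labeled "mafia," one per day. The citizens then switch to random elimination, as in Section 3.

6.4. *Stochastic analysis of the citizens' strategy.* We work in the mediated game, against an arbitrary mafia.

CLAIM 7. *With probability $1-o(1)$, the following hold. Stage 1 lasts $o(R)$ days and no detective dies in it. There are $o(R)$ audits. The total number of wrong labels is $o(\sqrt R)$.*

PROOF. Stage 1 lasts at most $R/J+1$ days. In it, the detectives only give true answers within random groups. So, as long as none has died, they are uniformly distributed among the living citizens, given the mafia's view and the deaths. Each death thus hits a detective with probability $O(d/R)$. The expected number of audits is at most $R/J$.

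Call a wrong label *caught* if its owner is named in step 2 of the day on which it is assigned. In Stage 1, a wrong label is caught with probability at least $1/J$. A catch on day $t$ deletes at least half of a group formed on day $t-1$. So $|C|$ shrinks by a factor $1-1/(4J)$ between days $t-1$ and $t+1$, and there are $O(J\log R)$ catches. The expected number of wrong labels in this stage is $O(J^2\log R)$.

In Stage 2, a wrong label is caught with probability at least $1/J^2$. Each claimant causes at most two catches before he is deleted. So the expected number of wrong labels is $O(J^3)=O(R^{3/7})$. The last day of either stage adds at most $J$ more. □

CLAIM 8. *Suppose that Stage 2 begins with all detectives alive. Then it is a counting process, and all its subsequential limits are greedy paths.*

PROOF. A citizen who becomes a target is classed as verified if he is assigned to a detective, and as exposed if he is assigned to a mafia member. Mafia members outside the pool are classed as identified. The two kinds of assignment are $Q$-steps and $F$-steps.

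It remains to check that a night victim who is hidden is uniform among the hidden citizens. At the start of the stage, the detectives are uniformly distributed among the living citizens, given the mafia's view. The rules of the stage treat all names alike. During the stage, the name of a citizen who is still hidden has never been shown to the mafia.

Now take any permutation of the currently hidden citizens. Apply it to the detectives' identities and to the mediator's choices in this stage. The result is an equally likely run with the same counts, the same types of step and the same view for the mafia. So whichever hidden citizen the mafia chooses, his class is that of a uniform hidden citizen. Each night is thus an $N$-step or an $E$-step.

A citizen outside the pool is eliminated by day only through an audit or a wrong label. By Claim 7, there are $o(R)$ such steps, so $V=0$ and the last equation of (3) holds in the limit. Detectives die only in $N$-steps, and each living detective makes one $Q$-step per round. Hence $\dot Q\ge j(y)(\dot N+\dot E)$.

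Finally, a $B$-step occurs only when nobody is labeled "mafia." At such a time, $k$ is at most $J$ plus the number of wrong labels. So $\dot B=0$ on $\{k>0\}$ in the limit. □

CLAIM 9. *Against every mafia strategy, the citizens win with probability at least $1-W_d(\eta)-o(1)$.*

PROOF. By Claim 7, with probability $1-o(1)$ only $o(\sqrt R)$ mafia members are alive when random elimination begins. Indeed, each of them is wrongly labeled or is one of fewer than $3J$ unlabeled residents. If the margin at that point is at least a fixed multiple of $R$, then the citizens win with probability $1-o(1)$ by (R). The margin was then at least as large on every earlier morning, so Claim 6 transfers the conclusion to the real game.

If Stage 1 leads directly to Stage 3, only $o(R)$ citizens are eliminated by day before random elimination begins. The margin is then $(1-2\eta-o(1))R$.

Otherwise, condition on the state at the start of Stage 2 and pass to a subsequential limit. By Claims 8 and 4(b), $\Delta(S)>0$ whenever $\mathcal T>1/2$. By Claim 4(d), this event has probability $1-W_d(\eta)$.

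After time $S$ and before random elimination, each citizen eliminated by day is audited, is wrongly labeled, or is one of the $o(R)$ citizens left in the pool. So the final margin is $(\Delta(S)+o(1))R$. Apply the first paragraph on the event $\{\mathcal T>1/2,\ \Delta(S)>\delta\}$ and let $\delta\to0$. The subsequence and the mafia's strategies were arbitrary, so the claim follows. □

Claims 5 and 9 prove Theorem 2.

## 7. The game without private communication.

Now suppose that every message and every vote is open and attributed to its sender. Simultaneous messages are allowed, and the content of messages is unrestricted. Let $w_{\rm open}(R,M,d)$ be the value of this game against a mafia of unlimited computing power.

THEOREM 4. *If $M/\sqrt R\to\infty$ and $M/R\to0$, then*

$$\liminf w_{\rm open}(R,M,d)\ge\frac1{3\cdot5\cdots(2d+1)}.$$

In contrast, with private messages the citizens beat a sublinear mafia with probability tending to $1$ [2].

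We first describe an *informed* strategy. The mafia plays as in Section 6.1 until the time $\rho$ at which the last detective dies. It is then told whom the detectives have queried. From then on, it eliminates a verified citizen each night if there is one, and a uniformly random citizen otherwise. Its members keep imitating ordinary citizens by day.

CLAIM 10. *In the open game, the mafia can achieve the winning probability of the informed strategy without being told anything.*

PROOF. Condition on all the roles and on the public transcript up to $\rho$. The mafia knows both, because the detectives' identities have been announced.

A given transcript occurs exactly when each program's coins make it speak and vote as the transcript says, and the night choices and tie-breaks agree with it. Each of these conditions involves only one source of randomness. So the detectives' coins are conditionally independent of all the other coins.

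The mafia draws a fresh sample from the conditional law of the detectives' coins. It replays their programs and treats the resulting queries as the true ones. The sample has the same joint law with the roles, the transcript and the other coins as the true coins have. The detectives are dead, so their true coins have no further effect on the game. The rest of the game therefore has the same law as under the informed strategy. □

PROOF OF THEOREM 4. We analyze the informed strategy, using the classes from the proof of Claim 5. As in that proof, the mafia members of the pool remain uniformly placed, both before and after $\rho$.

*The detectives die early.* Up to $\rho$, or the end of the game if that comes first, we have a counting process with $\eta=0$. Put $X_i=1-U_i$, and consider the event

$$\mathcal A_\varepsilon=\Big\{2\sum_iX_i+\max_iX_i<1-\varepsilon\Big\}.$$

The spacings of the ordered $X_i$ enter the left-hand side with coefficients $3,5,\dots,2d+1$. So $P[\mathcal A_\varepsilon]\to1/(3\cdot5\cdots(2d+1))$ as $\varepsilon\to0$.

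In a limit given by Claim 1, we have $m=k=0$ and $\dot h=-2\dot N$. Hence $h=s^2$ and $\dot N=-s\dot s$. By (2),

$$\frac d{dt}\frac vs\le\frac{\dot Q}s\le-\#\{i:U_i<s\}\,\dot s,\qquad\text{so}\qquad v\le s\sum_iX_i.$$

Up to $\rho$, we have $s\ge1-\max_iX_i$. On $\mathcal A_\varepsilon$, therefore,

$$u-v=h-2v\ge s\Big(s-2\sum_iX_i\Big)\ge\varepsilon^2.$$

Return to unscaled counts. On $\mathcal A_\varepsilon$, outside an event of probability $o(1)$, we have $u-v\ge\varepsilon^2R/2$ up to $\rho$. After $\rho$, and while $v>0$, each round lowers $v$ by at least $1$ and $u$ by at most $1$. So $p\ge\varepsilon^2R/3$ up to the first morning $\rho'$ after $\rho$ on which $v=0$.

*Many mafia members remain in the pool.* The ratio $p/(m+1)$ is a supermartingale. Indeed, drawing a uniform member of the pool multiplies its expectation by at most $1-p^{-2}$, and removing a citizen from the pool decreases it.

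Let $\lambda=(M/\sqrt R)^{1/2}$, which tends to infinity. With probability at least $1-1/\lambda$, the ratio never exceeds $\lambda R/M$. Together with the bound on $p$, this gives

$$m+1\ge\varepsilon^2\lambda\sqrt R/3$$

up to $\rho'$. In particular, the game does not end before $\rho'$.

*The mafia then wins.* From $\rho'$ on, all citizens are in the pool. On each morning, until $m=0$, consider

$$H=\frac{p+2}{(m+1)(m+2)}.$$

If the day's victim is an identified mafia member, the round decreases $H$. Otherwise, the round replaces $p$ by $p-2$, where we count the night even if the game ends before it. The new expectation is

$$\frac mp\cdot\frac p{m(m+1)}+\Big(1-\frac mp\Big)\frac p{(m+1)(m+2)}=H.$$

So $H$ is a nonnegative supermartingale. The citizens can win only by reaching $m=0$, and then $H\ge1$. Their conditional chance is thus at most $H(\rho')=O(\varepsilon^{-4}\lambda^{-2})=o(1)$.

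The mafia therefore wins with probability at least $P[\mathcal A_\varepsilon]-o(1)$. Let $\varepsilon\to0$ and apply Claim 10. □

REMARK 1. Suppose that the citizens' programs are given by a polynomial-time algorithm. The only step of the mafia's strategy that may be slow is the sampling in Claim 10. It asks for a uniform string satisfying a polynomial-time test. If $\mathrm P=\mathrm{NP}$, this can be done in randomized polynomial time with exponentially small error [5]. So an efficient open strategy that beats the bound of Theorem 4 against all polynomial-time mafias would imply $\mathrm P\ne\mathrm{NP}$. In this sense, the cryptographic assumptions of [2] cannot simply be dropped.

## 8. Discussion and open problems.

With private messages, the limiting value is the same as if nobody could pose as a detective. It is decided by how long the detectives survive. With open messages, whatever a dead detective has passed on can also be used by the mafia. Several questions remain.

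- Theorem 4 gives only a lower bound. What is the limit of $w_{\rm open}(R,M,1)$ for $\sqrt R\ll M\ll R$?
- Theorem 3 suggests that $w(R,M,1)\sim M/R$ for $\sqrt R\ll M\ll R$. Our error terms are too large to prove this.
- For $d\ge2$, we have not treated the window $M=R/2-o(R)$, in which the initial margin is sublinear.
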